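# Traces, Volumes and the Berger–Shaw Inequality in Several Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Misra, Pramanick and Sinha conjectured a sharp Berger–Shaw inequality for commuting $d$-tuples of operators: in a class that they introduced, the trace of the determinant of the matrix of commutators should be bounded by the volume of the joint spectrum. We show that the conjecture fails for every $d\ge4$, whatever the constant. The trace can be arbitrarily large for tuples with two generators whose spectrum is the closed unit ball. We compute the determinant as a supertrace, relate it to the Hessian of a potential, and show that it can remain positive while the signature of the Hessian changes.

## 1. Introduction

The theorem of Berger and Shaw [3] says that an $m$-cyclic operator with $[T^*,T]\ge0$ satisfies $\operatorname{Tr}[T^*,T]\le \frac m\pi \operatorname{Area}\sigma(T)$. For a commuting tuple $T=(T_1,\dots,T_d)$ the individual commutators need not even be compact, as the Hardy space of the bidisc shows. Conditions that make them trace class were given by Athavale [2], and by Douglas and Yan [6], who treat tuples living on an algebraic curve.

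When the spectrum has interior, the natural object is the antisymmetric sum of Helton and Howe [10]. Misra, Pramanick and Sinha [12] showed that for a commuting tuple it is the determinant

$$D(T)=\sum_{\sigma,\tau\in S_d}\operatorname{sgn}\sigma\,\operatorname{sgn}\tau\;[T^*_{\sigma(1)},T_{\tau(1)}]\cdots[T^*_{\sigma(d)},T_{\tau(d)}].\tag{1.1}$$

They introduced a class $BS_{m,\vartheta}(\Omega)$ of $m$-cyclic tuples with spectrum $\overline\Omega$ and $D\ge0$, and proved that $\operatorname{Tr}D\le m\vartheta\, d!\prod\|T_i\|^2$ in this class. They conjectured the sharp bound

$$\operatorname{Tr}D(T)\le \frac{m\,d!}{\pi^d}\operatorname{Vol}(\overline\Omega),\tag{1.2}$$

and verified it in examples on balls and ellipsoids. Related traces are computed in [4, 13]. To our knowledge (1.2) has not been decided for any $d>1$.

Our purpose is to disprove (1.2), with any constant, for all $d\ge4$. There are two steps. For slowly varying weights, $D$ is approximately the determinant of a Hermitian form, and a positive determinant allows two negative eigenvalues. The first step is to pass from a region where the form is positive to one where it has two negative eigenvalues. The leading term vanishes where the regions meet, so the sign of $D$ is decided there by the next term and by the position of the lattice.

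The second step takes place in the indefinite region. There the weights can oscillate so as to make the trace large while the operators stay bounded.

The supertrace we use comes from the Dirac operator of a commuting tuple [1], and the counting of orders in it is Getzler's [7]. The role of even signature is familiar from Demailly's Morse inequalities [5]. The oscillations are corrugations of the kind used in convex integration [9, 11]. We do not decide the cases $d=2,3$, nor the version of (1.2) in which joint hyponormality is added to the hypotheses.

## 2. Determinants and Supertraces

In this section we state the result and reduce it to the construction of certain norms on polynomials. For a tuple with $m$ generators, $P_N$ denotes the projection on the span of the vectors $p(T)v$, where $\deg p\le N$ and $v$ is a generator.

**Definition (2.1)** [12]. Let $\Omega\subset\mathbb C^d$ be a bounded domain with polynomially convex closure. An $m$-cyclic commuting tuple with Taylor spectrum $\overline\Omega$ belongs to $BS_{m,\vartheta}(\Omega)$ if

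(i) $P_NT_jP_N^\perp=0$ for all $N,j$;

(ii) $D(T)\ge0$;

(iii) for all $N$ and $\tau\in S_d$,
$$\Big\|\sum_{\sigma}\operatorname{sgn}\sigma\;P_NT^*_{\sigma(1)}T_{\tau(1)}T^*_{\sigma(2)}\cdots T^*_{\sigma(d)}P_N^\perp T_{\tau(d)}P_N\Big\|\le\vartheta\binom{N+d-1}{d-1}^{-1}\prod_i\|T_i\|^2 .$$

**Theorem (2.2).** *Let $d\ge4$, $m\ge2$ and $G>0$, and let $\mathbb B$ be the unit ball. For some $\vartheta$ there is a tuple in $BS_{m,\vartheta}(\mathbb B)$ with $\operatorname{Tr}D>G$. There is also such a tuple in $BS_{m,1}(\Omega)$, for an ellipsoid $\Omega$ with the same volume as $\mathbb B$.*

In both cases the right side of (1.2) is $m$.

**Definition (2.3).** A tuple is *regular* if it consists of the multiplications by $z_1,\dots,z_d$, assumed bounded, on a Hilbert space completion of $\mathbb C[z]$, if the spaces $H_N$ of homogeneous polynomials are mutually orthogonal, and if $\|[T_i^*,T_j]|_{H_N}\|=O(1/N)$.

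The main work goes into the following.

**Theorem (2.4).** *For each $d\ge4$ there is an $R$ such that regular tuples with $\|T_i\|\le R$ and $D\ge0$ can have arbitrarily large $\operatorname{Tr}D$.*

We begin with some algebra. Let $c_i$ be exterior multiplication by the $i$-th basis vector on $\bigwedge\mathbb C^d$, and put $\partial=\sum T_i\otimes c_i$. Then $\partial^2=0$ and

$$\Delta\equiv\partial^*\partial+\partial\partial^*=\sum_iT_iT_i^*+\sum_{i,j}[T_i^*,T_j]\otimes c_i^*c_j.\tag{2.1}$$

The supertrace over $\bigwedge\mathbb C^d$ vanishes on products of fewer than $2d$ of the $c_i,c_i^*$. It is antisymmetric on products of $2d$ of them, and equals $1$ on $c_1^*c_1\cdots c_d^*c_d$. Hence

$$D=\operatorname{Str}\Delta^d=D^+-D^-,\qquad D^+\equiv\operatorname{Str}(\partial^*\partial)^d,\quad D^-\equiv-\operatorname{Str}(\partial\partial^*)^d.\tag{2.2}$$

Thus $D^+$ is the signed sum of those orderings of $T_1^*,T_1,\dots,T_d^*,T_d$ in which starred and unstarred letters alternate and the first is starred. The other alternating orderings give $-D^-$. We also have

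$$\sum_\sigma\operatorname{sgn}\sigma\,T^*_{\sigma(1)}T_{j_1}T^*_{\sigma(2)}\cdots T_{j_{d-1}}T^*_{\sigma(d)}=\sum_\sigma\operatorname{sgn}\sigma\,T^*_{\sigma(1)}[T_{j_1},T^*_{\sigma(2)}]\cdots[T_{j_{d-1}},T^*_{\sigma(d)}].\tag{2.3}$$

Indeed, every additional term on the right has two adjacent starred letters, and these commute.

**Example (2.5).** On the Fock space, where $z_i^*=\partial/\partial z_i$, we have $D=d!$, and (2.3) gives $D^+=(d-1)!\sum z_i^*z_i$. Therefore the *spherical* tuple that acts on $H_N$ as $\sqrt{\kappa_N}\,z_i$ has

$$D^+=(d-1)!\,(N+d)\kappa_N^d,\qquad D^-=(d-1)!\,N\kappa_{N-1}^d.\tag{2.4}$$

It is regular if $\kappa_N=O(N^{-1})$ and $\kappa_N-\kappa_{N-1}=O(N^{-2})$. The tuple $S$ on the Hardy space of $\mathbb B$ has $\kappa_N=1/(N+d)$ and spectrum $\overline{\mathbb B}$. Since $N(N+d)^{d-1}\le(N+d-1)^d$, it has $D\ge0$.

*Proof of Theorem 2.2, given Theorem 2.4.* Divide the tuples of Theorem 2.4 by $R\sqrt d$. Their spectra then lie in $\overline{\mathbb B}$, and their traces are still unbounded. Let $T$ be the direct sum of one of them, with trace greater than $G$, and $m-1$ copies of $S$.

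The spectrum of $T$ is $\overline{\mathbb B}$. The constants generate, and fewer than $m$ vectors cannot, because $\bigcap\ker T_i^*$ has dimension $m$. Conditions (i) and (ii) are clear. The operator in (iii) acts only on $H_N$, and by (2.3) its norm is $O(N^{1-d})$. This proves the first assertion.

The last estimate also holds with arbitrary indices in place of the $\tau(i)$. Replace $T$ by $gT$, where $g\in SL_d(\mathbb C)$ has rows $g_i$. This changes neither $D$ nor the volume of the spectrum. The left side of (iii) is now at most $C_T\binom{N+d-1}{d-1}^{-1}\prod|g_i|$, while $\|(gT)_i\|\ge|g_i|$. A shear with $\prod|g_i|\ge C_T$ therefore gives $\vartheta=1$. $\square$

## 3. Rotation Invariant Weights

Here $d$ is $3$ or $4$. We compute $D$ exactly for norms invariant under real rotations of the first three variables. For $d=3$ these tuples are of the kind studied in [8].

Let $\mathcal Y_r$ be the harmonic polynomials in three variables that are homogeneous of degree $r$. Then $\mathbb C[z]$ is the direct sum of the spaces

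$$V_\alpha=(z_1^2+z_2^2+z_3^2)^{(N-r)/2}\,\mathcal Y_r\,z_4^k,\qquad \alpha=(N,r,k),\quad N-r\in\{0,2,4,\dots\}.$$

For $d=3$ everything that refers to $z_4$ is omitted. Given a weight $\gamma(\alpha)>0$, we make these spaces orthogonal. The element of $V_\alpha$ determined by $Y\in\mathcal Y_r$ gets the squared norm $\gamma(\alpha)\int_{S^2}|Y|^2$, with normalized measure. For example, the Fock norm in three variables has the weight

$$\gamma_F=2^N\,\Gamma\big(\tfrac{N+r+3}2\big)\,\Gamma\big(\tfrac{N-r+2}2\big)\big/\Gamma(\tfrac32).\tag{3.1}$$

The operators $D^\pm$ commute with rotations and preserve $N$ and $k$. So they are scalars on each $V_\alpha$, and these scalars depend only on the values of $\gamma$ within a bounded distance of $\alpha$.

Put $e_1=(1,1,0)$, $e_2=(1,-1,0)$, $e_3=(0,0,1)$. The *weight of the edge* from $\alpha$ to $\alpha+e_i$ is $\gamma(\alpha+e_i)/\gamma(\alpha)$. Let $X_i$ be the shift by $e_i$ on $\ell^2$ of the lattice, multiplied by the square root of this weight. For $p,q=(1\pm\omega)/2$, let $\Delta_\omega$ be the operator (2.1) for the $(d-1)$-tuple $(\sqrt pX_1,\sqrt qX_2,X_3)$.

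For $I\subset\{1,\dots,d-1\}$ write $e_I=\sum_{i\in I}e_i$. Let $G(\alpha,I,\omega)$ be the diagonal entry of $\Delta_\omega^d$ at the site $\alpha$ and the basis form with index set $I$. It is a polynomial in $\omega$, and involves only the edges of the cube with lowest vertex $\alpha-e_I$.

**Proposition (3.1).** *Let $r\ge2$, $N-r\ge2$ and $k\ge1$. Let $J$ be the $r$-coordinate of $\alpha-e_I$, and $\omega_I=1/(2J+1)$. Then*

$$(2r+1)D(\alpha)=\sum_I(-1)^{|I|}\,\frac{G(\alpha,I,\omega_I)-G(\alpha,I,-\omega_I)}{\omega_I}.\tag{3.2}$$

*The same formula holds for $D^+$, with $(\partial^*\partial)^d$ in place of $\Delta^d$.*

*Proof.* Take $d=3$ first, and let $\zeta$ be the point of $S^2$. Apart from the edge weights, $\partial$ acts on forms of degree $0,1,2$ as the product, the cross product and the dot product with $\zeta$.

Let $Y$ run through an orthonormal basis of $\mathcal Y_J$, and let $Y'$ be its normalized tangential gradient. Put $p=(J+1)/(2J+1)$ and $q=J/(2J+1)$. The vector spherical harmonics

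$$Y_+=\sqrt p\,\zeta Y-\sqrt q\,Y',\qquad Y_-=\sqrt q\,\zeta Y+\sqrt p\,Y',\qquad Y_0=\zeta\times Y'$$

have components in $\mathcal Y_{J+1}$, $\mathcal Y_{J-1}$, $\mathcal Y_J$ respectively. They form an orthonormal basis of $L^2(S^2;\mathbb C^3)$. (For $J=0$ only $Y_+$ occurs.)

The complex is therefore an orthogonal sum of squares of two kinds: $Y\to Y_\pm\to Y_0$ in degrees $0,1,2$, and $Y_0\to Y_\pm\to Y$ in degrees $1,2,3$. Up to the signs of basis vectors, the first is a square of the complex of $(\sqrt pX_1,\sqrt qX_2)$. The second is the same with $p$ and $q$ interchanged. Each occurs $2J+1$ times.

Taking the supertrace over $V_\alpha\otimes\bigwedge\mathbb C^3$ gives (3.2). The variable $z_4$ turns each square into a cube. $\square$

For $d=3$, let $a,b$ be the weights of the edges that leave $\alpha$ in the directions $e_1,e_2$, and $\bar a,\bar b$ those of the edges that enter it. Put

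$$\pi_r=\frac{r(r+1)}{(2r+1)^2},\qquad U(\alpha)=\pi_r(a-b)^2,\qquad \bar U(\alpha)=\pi_r(\bar a-\bar b)^2,$$

with $U=\bar U=0$ when $r$ is $0$ or $-1$.

**Proposition (3.2).** *For $d=3$, $N-r\ge2$ and all $r\ge0$,*

$$\begin{aligned}(2r+1)D^+&=a\,\bar U(\alpha+e_1)-b\,\bar U(\alpha+e_2)-(a-b)\,U(\alpha),\\ (2r+1)D^-&=(\bar a-\bar b)\,\bar U(\alpha)-\bar a\,U(\alpha-e_1)+\bar b\,U(\alpha-e_2).\end{aligned}\tag{3.3}$$

*Proof.* In a square both differentials have rank one. Suppose one of them uses edges of weights $a,b$. Its contribution to the diagonal of $\Delta_\omega^3$ is $(pa+qb)^2pa$ at each end of the first edge, plus $(pa+qb)^2qb$ at each end of the second.

We have $(p^3-q^3)/\omega=1-pq$ and $(p^2q-pq^2)/\omega=pq=\pi_J$. So the quotient in (3.2) turns these two expressions into

$$a^3-\pi_J\,a(a-b)^2\qquad\text{and}\qquad -b^3+\pi_J\,b(a-b)^2 .$$

On adding the four squares at $\alpha$, the pure cubes cancel and (3.3) remains. For $J=0$ the complexes are $Y\to Y_+$ and $Y_+\to Y$. They contribute just the pure cubes of the existing edges, so (3.3) holds for $r=0,1$ as well. $\square$

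## 4. Slowly Varying Weights

In this section we expand $D$ in a small parameter $h$. We use the coordinates

$$(n,x,\xi)=h\,(N+\tfrac32,\;r+\tfrac12,\;k+\tfrac12),\qquad (t,\theta,\theta')=(1,x,\xi)/n .$$

**Hypothesis (4.1).** $\mathcal R$ is a compact subset of $\{t\ge0,\ |\theta|<1,\ \theta'>0\}$. On a neighborhood of $\mathcal R$ in this set,
$$\gamma=e^{\varphi/h},\qquad \varphi(n,x,\xi)=n\,v(t,\theta,\theta'),$$
where $v$ is smooth up to $t=0$.

The estimates below are uniform on $\mathcal R$, and uniform for $v$ in a bounded subset of $C^\infty$. Subscripts $1,2,3$ on functions denote derivatives along $e_1,e_2,e_3$. Put $A=e^{\varphi_1}$, $B=e^{\varphi_2}$ and $E=e^{\varphi_3}$, with $E=1$ for $d=3$. These are bounded above and below in terms of $\|v\|_{C^1}$. Writing $\varphi''$ and $v''$ for the Hessians in $(n,x,\xi)$ and $(t,\theta,\theta')$, the chain rule gives

$$A-B=2e^{\varphi_n}\sinh v_\theta,\qquad \det(\varphi_{ij})=4\det\varphi''=4n^{-d-1}\det v''.\tag{4.1}$$

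**Proposition (4.2).** *Assume Hypothesis 4.1, with $\theta>0$ on $\mathcal R$. Then*

$$(2r+1)D=d!\,h^{d-1}n^{-d-1}\big(ABE\,(A-B)\det v''+O(h^2)\big),\qquad D^+=O\big((h/n)^{d-1}\big).\tag{4.2}$$

*Proof.* Dilate the point in question to $n=1$. This replaces $h$ by $h/n$, and $\varphi$ by a function that depends smoothly on $t\ge0$. So we may work at $n=1$.

The quotients in (3.2) are polynomials of degree at most one in $\omega_I^2$. Here $\omega_I=h/(2x_I)$, where $x_I$ is the $x$-coordinate of $\alpha-e_I$. Thus the right side of (3.2) extends to a smooth function $M$ of the point and of $h$, for $h$ of either sign. Changing the sign of $h$ reflects the cubes in $\alpha$. This reverses their arrows and replaces $I$ by its complement, and it leaves the diagonal entries unchanged. Hence $M(-h)=(-1)^{d-1}M(h)$.

The commutator $[X_i^*,X_j]$ is a translation multiplied by $h\,e^{(\varphi_i+\varphi_j)/2}\varphi_{ij}+O(h^2)$. So in (2.1) each pair $c_i^*c_j$ carries a factor $h$. The supertrace needs $d-1$ pairs, and for fixed $\omega$ we obtain

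$$\sum_I(-1)^{|I|}G(\alpha,I,\omega)=d!\,h^{d-1}\,pq\,(pA+qB+E)\,ABE\,\det(\varphi_{ij})+O(h^d).$$

The summand $E$ in the parentheses is absent for $d=3$. Twice the coefficient of $\omega$ is the main term of (4.2).

Next, $x_I=x-h(\nu_1-\nu_2)$ with $\nu_i=c_ic_i^*$. So in the expansion of $h^{-2}\omega_I^2$ each pair again carries a factor $h$, and the terms with $\omega_I^2$ are $O(h^{d+1})$. The term of order $h^d$ vanishes by parity.

In $(\partial^*\partial)^d=\partial^*\partial\,\Delta^{d-1}$ one pair comes without a factor $h$. This gives the bound on $D^+$. $\square$

The next proposition gives the term that decides the sign when the leading term vanishes.

**Proposition (4.3).** *Let $d=3$, and assume Hypothesis 4.1 with $v$ even in $\theta$. There are smooth functions $\rho,W,\rho^+$ of $(t,\theta)$ such that, down to $r=0$,*

$$D=h^3n^{-5}\big(\rho+h^2W+O(h^4)\big),\qquad D^+=(h/n)^2\big(\rho^++O(h)\big),\tag{4.3}$$

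$$\rho=6e^{3\varphi_n}\,\frac{\sinh v_\theta}{\theta}\,\det v''.\tag{4.4}$$

*At a point with $x\ne0$, $\varphi_x=0$ and $\det\varphi''=0$, we have $\rho^+=0$ and*

$$W=-\tfrac32\,n^5A\,\frac{\varphi_{xx}}{x}\;\partial_x\big(AB\,\varphi_{12}^2\big).\tag{4.5}$$

*Proof.* We use (3.3) and the same dilation. The differences $a-b$ and $\bar a-\bar b$ are odd in $x$, and $\pi_r=\frac14-\frac{h^2}{16x^2}$. So $U$ and $\bar U$ are smooth and even in $x$, and the right sides of (3.3) are smooth and odd. They vanish at $h=0$, and their difference is even in $h$. Division by $2r+1=2x/h$ gives (4.3). Formula (4.4) follows from (4.2).

Now fix a point as in the statement. At the neighboring sites $a-b$ and $\bar a-\bar b$ are $O(h)$, so $\rho^+=0$. Let $\mathcal D$ be the expression for $(2r+1)D$ with every $\pi_J$ replaced by $1$. Then

$$(2r+1)D=\pi_r\mathcal D+O(h^5).$$

Let $a',b'$ be the weights of the edges opposite to $a,\bar b$ in the square with lowest vertex $\alpha-e_2$. Let $a'',b''$ be those opposite to $\bar a,b$ in the square with lowest vertex $\alpha-e_1$. Using $a'b'=a\bar b$ and $a''b''=\bar ab$, one checks by expanding that

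$$\begin{aligned}\mathcal D={}&3(a-\bar a)(b-\bar b)(a+\bar a-b-\bar b)\\&-(a'-a)(\bar b-b')(2a+a'-2\bar b-b')\\&-(a''-\bar a)(b-b'')(2\bar a+a''-2b-b'').\end{aligned}$$

Regard the edge weights as functions of the midpoints of the edges. These functions are $A$ and $B$, up to $O(h^2)$. The correction may be ignored at order $h^4$, since both factors of the leading term $6h^2(A-B)(A_1B_2-A_2B_1)$ vanish at our point.

In units of $h$, the midpoints for $a,a',\bar b,b'$ are at $\frac{e_1}2$, $\frac{e_1}2-e_2$, $-\frac{e_2}2$, $e_1-\frac{e_2}2$. Put $L=\partial_1-\partial_2=2\partial_x$. Then

$$\begin{aligned}a+\bar a-b-\bar b&=\tfrac{h^2}4(A_{11}-B_{22})+\cdots,\\ (a'-a)(\bar b-b')&=h^2A_2B_1+\tfrac{h^3}2L(A_2B_1)+\cdots,\\ 2a+a'-2\bar b-b'&=h\big(\tfrac32(A_1+B_2)-A_2-B_1\big)+\tfrac{h^2}2\big(\tfrac34(A_{11}-B_{22})-L(A_2+B_1)\big)+\cdots.\end{aligned}$$

The third term of $\mathcal D$ is the second with $h$ replaced by $-h$. At our point $A_1B_2=A_2B_1$ and $A_2=B_1$. Hence the coefficient of $h^4$ in $\mathcal D$ is

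$$\big(3A_2-\tfrac32(A_1+B_2)\big)L(A_2B_1)=-12A\,\varphi_{xx}\,\partial_x(AB\varphi_{12}^2).$$

Multiplication by $h/(8x)$ gives (4.5). $\square$

## 5. A Change of Signature

We now construct a triple with $D>0$ whose potential is a saddle near one ray. In this section $c$ and $C$ are positive constants, independent of $h$, of $\alpha$, and of the parameter $\Lambda$ below.

**Theorem (5.1).** *There is a function $v$, and for every small $h$ with $1/h\in36\,\mathbb N$ a weight $\gamma$ in three variables, with the following properties.*

(a) *The triple is regular, and its edge weights are at most $C$.*

(b) *$D>0$, and for every $\Lambda\ge1$,*
$$|D^+|\le C\,(h+\Lambda^{-3})\Big(\frac{n+\Lambda}h\Big)^3D.\tag{5.1}$$

(c) *Near $(t,\theta)=(0,\frac3{10})$ we have $\gamma=e^{nv/h}$, with $v_\theta<0$ and $\det v''<0$.*

The proof rests on the choice of $v$. Define

$$\Phi(s,s')=s\log s+s'\log s'-(s+s')\log(s+s'),\qquad v_0=\Phi\big(\tfrac{1+\theta}2,\tfrac{1-\theta}2\big)+t^2 .$$

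The Hessian of $v_0$ is positive definite. Let $\delta=\frac35$. Let $\mathcal C$ be the cap $\{t\ge0,\ t+\theta^2\le\delta^2\}$, and $\Sigma$ its curved boundary. For $t<1/n_0$ put

$$\psi=\frac{\delta^2-t-\theta^2}{1-n_0t},\qquad n_0=\frac{675}{296},\qquad Z=\theta\,\big(t-\tfrac8{25}\big).$$

Note that $n_0\delta^2<1$. The value of $n_0$ is chosen to make two zeros coincide in (5.3).

**Lemma (5.2).** *There is a smooth $v$ on $\{t\ge0,\ |\theta|<1\}$, even in $\theta$ and equal to $v_0$ outside a compact set, such that*

(a) *$v_\theta/\theta$ and $\det v''$ are both negative on $\mathcal C\setminus\Sigma$, and both positive outside $\mathcal C$;*

(b) *near $\Sigma$ we have $\rho\ge c\psi^2$, $\;W\ge cZ^2-C|\psi|$ and $|\rho^+|\le C|\psi|$.*

*Proof.* Let $F''(s)=e^{Ks}$ and $F(0)=F'(0)=0$, with $K$ large. Near $\mathcal C$ we take
$$v=-\tfrac14+\varepsilon F(\psi),\qquad\varepsilon>0.$$

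Since $\psi=n_0^{-1}-(n_0^{-1}-\delta^2+\theta^2)/(1-n_0t)$, the Hessian $\psi''$ is negative definite and $\psi_t\ne0$. So $F(\psi)$ has a positive definite Hessian where $\psi<0$. Moreover,

$$\frac{v_\theta}\theta=-\frac{2\varepsilon F'}{1-n_0t},\qquad \det v''=\varepsilon^2F'\Big(F''\,\langle\operatorname{cof}(\psi'')\nabla\psi,\nabla\psi\rangle+F'\det\psi''\Big).$$

The scalar product is negative, and $F''>KF'\ge0$ on $\mathcal C$. So for large $K$ the last factor is negative on $\mathcal C$. This gives (a) near $\mathcal C$, and the bounds on $\rho$ and $\rho^+$.

To compute $W$ on $\Sigma$, write

$$\sqrt n\,\psi=\sigma=\mu(n)\Psi,\qquad \Psi=\delta^2n^2-n-x^2,\qquad \mu=n^{-1/2}(n-n_0)^{-1}.$$

Then $\varphi=-\frac n4+\varepsilon\big(\frac12\sigma^2+\frac K6n^{-1/2}\sigma^3+O(\sigma^4)\big)$. On $\Sigma$ we have $n\ge\frac{25}9$. The function $P=\Psi_n=2\delta^2n-1$ is positive there, and $P^2=1+4\delta^2x^2$. Differentiation gives, on $\Sigma$,

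$$\varphi_{xx}=\varepsilon\sigma_x^2,\quad \varphi_{nx}=\varepsilon\mu P\sigma_x,\quad \varphi_{12}=\varepsilon\Pi,\quad \partial_x\varphi_{12}=\varepsilon\sigma_x\big(\Xi+Kn^{-1/2}\Pi\big),\tag{5.2}$$

where $\sigma_x=-2x\mu$ and

$$\Pi=\sigma_n^2-\sigma_x^2=\tfrac19\mu^2(25-16P^2),\qquad \Xi=4P\mu'+(6+2\delta^2)\mu.\tag{5.3}$$

Since $AB=e^{2\varphi_n}$, formula (4.5) becomes

$$W=6n^5A^3\varepsilon^3\mu\,\sigma_x^2\,\Pi^2\Big(Kn^{-1/2}+\varepsilon\mu P+\frac\Xi\Pi\Big).$$

The only zero of $\Pi$ is a simple one at $n=\frac{25}8$, where $P=\frac54$. There $\mu'/\mu=-\frac{168}{125}$ and $6+2\delta^2=\frac{168}{25}$, so $\Xi$ vanishes too. Hence $\Xi/\Pi$ is continuous, and it is $O(n^{-1/2})$ at infinity. For large $K$, independent of $\varepsilon$, it follows that

$$W\ge c\,x^2\big(n-\tfrac{25}8\big)^2n^{-4}\ge cZ^2\qquad\text{on }\Sigma.$$

This proves (b).

It remains to join $v$ to $v_0$. Take a small $\eta>0$ and let $\mathcal C_\eta=\{t\ge0,\ t+\theta^2\le\delta^2+\eta\}$. On this set $v_0<-\frac13$. Let $f$ be smooth, zero on $(-\infty,\delta^2+\eta]$, with $f',f''>0$ beyond that point and $\sup f'$ small.

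Let $g$ be a regularized maximum of $v_0$ and $-\frac14+f(t+\theta^2)$. Then $g=-\frac14$ on $\mathcal C_\eta$, the Hessian of $g$ is positive definite elsewhere, and $g=v_0$ outside a compact set.

Take an even cutoff $\chi_0$, equal to $1$ near $\mathcal C_\eta$ and compactly supported in $\{t<1/n_0,\ |\theta|<1\}$. Put $v=g+\varepsilon\chi_0F(\psi)$. For small $\varepsilon$, $v''$ is positive definite outside $\mathcal C$. Since $v_\theta$ vanishes on $\Sigma$ and at $\theta=0$, also $v_\theta/\theta>0$ outside $\mathcal C$. $\square$

*Proof of Theorem 5.1.* Start from the weight

$$\gamma_0=\frac{\Gamma(\frac{N+r+3}2)\,\Gamma(\frac{N-r+2}2)}{\sqrt{2\pi}\;\Gamma(N+2)}\,\exp\frac1{h^2(N+\frac32)}.$$

Stirling's expansion of $\log\Gamma(y+\frac12)$ gives $\frac hn\log\gamma_0=v_0+O(h^2)$, in $C^\infty$ on compact subsets of $\{t\ge0,\ |\theta|<1\}$. Let $\chi$ be an even, compactly supported cutoff, equal to $1$ near $\mathcal C\cup\operatorname{supp}(v-v_0)$. Define

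$$\log\gamma=\chi\,nv/h+(1-\chi)\log\gamma_0.$$

Hypothesis 4.1 holds on a compact neighborhood $\mathcal R$ of $\operatorname{supp}\chi$, with a function $v+O(h^2)$ that is exactly $v$ near $\mathcal C$. This gives (c). The edge weights are bounded on $\mathcal R$, and those of $\gamma_0$ are at most $1$. Regularity is shown in Appendix A. We prove (b) in three regions.

*Outside $\mathcal R$.* By (3.1) the tuple is locally spherical, with

$$\kappa_N=\frac{g_N}{2(N+2)},\qquad \log g_N=-\frac1{h^2(N+\frac32)(N+\frac52)}.$$

Since $N(N+2)^3<(N+3)(N+1)^3$, formula (2.4) gives
$$0\le D^-/D^+\le(g_{N-1}/g_N)^3\le e^{-6h/n^3}.$$
Hence $D>0$ and $D^+/D\le1+n^3/h$, which implies (5.1).

*In $\mathcal R$, outside a fixed small neighborhood of $\Sigma$.* Here $\rho\ge c$. So (4.3) gives $D\ge ch^3n^{-5}$ and $|D^+|/D\le Ch^2(n/h)^3$.

*Near $\Sigma$.* Lemma 5.2(b) and (4.3) give

$$n^5h^{-3}D\ge c\,(\psi^2+h^2Z^2)-Ch^4.\tag{5.4}$$

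For $\theta\ge0$, the common zeros of $\psi$ and $Z$ are $(n,x)=(\frac{25}9,0)$ and $(\frac{25}8,\frac58)$. At each of them $(\psi,Z)$ are local coordinates. The linear part of $\Psi$ is $n-\frac{25}9$ at the first and $\frac54(n-x-\frac52)$ at the second.

At lattice points $n/h$ is a half-integer and $(n-x)/h$ is odd. By the choice of $h$, $\frac{25}{9h}$ is an integer and $\frac5{2h}$ is even. So both linear parts have modulus at least $h/2$ on the lattice. It follows that $|\psi|+Z^2\ge ch$ at all lattice points near $\Sigma$. Therefore (5.4) yields

$$n^5h^{-3}D\ge c\,(\psi^2+h^3).$$

For $n\ge4$, $Z$ is bounded away from zero, and $h^3$ on the right can be replaced by $h^2$. Finally, $|D^+|\le C(h/n)^2(|\psi|+h)$. So $|D^+|/D$ is at most $Ch^{-3}$ for $n\le4$, and at most $Ch(n/h)^3$ for $n\ge4$. Both bounds imply (5.1). $\square$

## 6. Adding a Variable

Tensoring with a shift preserves $D\ge0$ but destroys regularity. In this section we give a substitute that preserves both.

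Let $T$ be a regular $d$-tuple for which $D^+$ and $D^-$ commute. Fix a large $y_0$ and write $y=N+y_0$ on $H_N$. Define the *suspension* $\widetilde T$ by making the spaces $H_Nz_{d+1}^k$ orthogonal, with

$$\|fz_{d+1}^k\|^2=\frac{\Gamma(y+\frac12)\,k!}{\Gamma(y+k+1)}\,\|f\|^2,\qquad f\in H_N.\tag{6.1}$$

**Proposition (6.1).** *The tuple $\widetilde T$ is regular, $\|\widetilde T_i\|\le\|T_i\|$ for $i\le d$, $\|\widetilde T_{d+1}\|\le1$, and $\widetilde D^\pm$ commute. There are $c,C>0$, depending only on $d$, with the following property. If $D>0$, $|D^+|\le\eta y^3D$, $\eta\le c$ and $y_0\ge C$, then*

$$\widetilde D>0,\qquad |\widetilde D^+|\le C(\eta+y_0^{-2})(y+k)^3\widetilde D,\qquad \operatorname{Tr}\widetilde D\ge c\operatorname{Tr}D.$$

*Proof.* Put $\nu=y+k+1$. On $H_Nz_{d+1}^k$ we have $\widetilde T_i=((y+\frac12)/\nu)^{1/2}\,T_i$. The last operator $X=\widetilde T_{d+1}$ is $((k+1)/\nu)^{1/2}$ times the shift in $k$. This gives the norm bounds.

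The commutator $[\widetilde T_i^*,\widetilde T_j]$ is $\frac{y+1/2}\nu[T_i^*,T_j]+O(1/\nu)$, and $[X^*,X]=O(1/\nu)$. The commutator $[X^*,\widetilde T_j]$ is $T_j$ times a shift with coefficient $(k(y+\frac12))^{1/2}(\frac1\nu-\frac1{\nu-1})$. So $\widetilde T$ is regular.

Consider the alternating words that make up $\widetilde D^+$. Those in which $X$ lies between two of the $T_i^*$, or $X^*$ between two of the $T_i$, cancel in pairs. The others contain $X^*X$ in one of $d+1$ places, or contain $XX^*$ in one of $d$ places, or have the form $X^*\cdots X$. Adding them, and treating $\widetilde D^-$ in the same way, we find

$$\begin{aligned}\widetilde D^+&=\nu^{-d-1}\Big((k+d+1)(y+\tfrac12)^dD^+-(k+1)(y-\tfrac12)^dD^-\Big),\\ \widetilde D^-&=(\nu-1)^{-d-1}\Big(k\,(y+\tfrac12)^dD^+-(k-d)(y-\tfrac12)^dD^-\Big).\end{aligned}\tag{6.2}$$

Define

$$\lambda=(\nu-1)^{-d-1}-\nu^{-d-1},\qquad e=\frac{d+1}{2\lambda}\big((\nu-1)^{-d-1}+\nu^{-d-1}\big)-\big(\nu-\tfrac12\big).$$

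Expansion about $\nu-\frac12$ shows that $e=O(1/\nu)$. By (6.2), $\widetilde D=p_+D^+-p_-D^-$, where

$$p_\pm=\lambda\,(y\pm\tfrac12)^d\,(y+e\mp\tfrac d2).$$

Thus $p_\pm\asymp y^{d+1}\nu^{-d-2}$, and
$$\log\frac{p_+}{p_-}=\frac dy-\frac d{y+e}+O(y^{-3})=O(y^{-3}).$$

For small $\eta$ this gives
$$\widetilde D=p_-D+(p_+-p_-)D^+\ge\tfrac12p_-D.$$
Since $\sum_kp_-\ge c$, the bound on the trace follows. Finally, (6.2) gives $|\widetilde D^+|\le C\nu^{-d}(y^dD+y^{d-1}|D^+|)$. Hence $|\widetilde D^+|/\widetilde D\le C\nu^2(y^{-1}+\eta y)$, which gives the remaining bound. $\square$

## 7. Large Traces

By (4.2), a region contributes an amount comparable to $\int t\,|\det v''|$ to the trace. The next lemma makes this integral large while the gradient hardly changes. Its proof needs three lattice directions, which is why we take $d\ge4$.

**Lemma (7.1).** *Let $v$ be smooth on a neighborhood $\mathcal U$ of a boundary point of the half-space $\{t\ge0\}\subset\mathbb R^3$, and let $v''$ have signature $(+,+,-)$ there. For any $\eta,G>0$ there is a smooth $w$, compactly supported in $\mathcal U$, such that*

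$$\|w\|_{C^1}\le\eta,\qquad \det(v+w)''<0,\qquad \int_{\mathcal U}t\,|\det(v+w)''|\ge G.$$

The support of $w$ is allowed to meet $t=0$.

*Proof. A normal form.* After a change that is small in $C^2$, we may assume that $v$ equals its quadratic Taylor polynomial near the point. We discard the affine part.

Choose a null vector of $v''$ transverse to $t=0$. Its orthogonal complement for $v''$ meets the plane $t=0$ in a line on which $v''$ is positive. So there are linear coordinates $(t,y_1,y_2)$ in which

$$v=ty_1+\tfrac12a\,y_1^2+\tfrac12y_2^2 .$$

By scaling, it suffices to find $w$ with support in a fixed box, with $C^1$ norm at most a fixed constant, with $\det(v+w)''<0$, and with arbitrarily large integral.

*A planar family.* Let $z=y+it$ and $f_S(z)=-\sum_{j\ge1}S^je^{ijz}/(j^2j!)$. Then $1+f_S''=\exp(Se^{iz})$. So the Hessian determinant of $ty+\operatorname{Im}f_S$ is
$$-|\exp(Se^{iz})|^2<0.$$
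The mean of its modulus in $y$ is at least $S^2e^{-2t}$.

For $0\le s\le1$, cut off $\operatorname{Im}f_{sS}$ near $t=\log S+C$, where it is small in $C^2$. Then rescale $(t,y)\to(\tau t,y/\tau)$, with $\tau$ of order $\log S$. This preserves $ty$ and the determinant, and $S^2/\tau^2\to\infty$ as $S\to\infty$.

Thus for any $t_0,G>0$ there is a smooth family $u_s(t,y)$, periodic in $y$ and supported in $t<t_0$, with

$$u_0=0,\qquad\det(ty+u_s)''<0,\qquad \operatorname{mean}_y\int_0^{t_0}t\,|\det(ty+u_1)''|\,dt\ge G.\tag{7.1}$$

*The first corrugation.* Let $g$ be smooth and $6$-periodic, with $g''=1$ on $[-2,2]$. Let $\chi$ be a cutoff equal to $1$ on $[0,1]\times[-3,3]^2$. Put
$$w_1=\beta M^{-1}\chi\,g(My_1).$$

Multiply the Hessian of $v+w_1$ on both sides by $\operatorname{diag}(M^{1/2},M^{-1/2},1)$. This shows that, uniformly as $M\to\infty$,

$$\det(v+w_1)''=\beta^2\chi\chi_{tt}\,gg''-(1+\beta\chi_tg')^2+o(1).$$

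Fix $\beta\in(0,1)$ so small that this is negative, and put $t_0=\beta/2$. The $C^1$ norm of $w_1$ is bounded independently of $M$.

Put $M'=\beta M+a$, $Y_1=y_1+t/M'$ and $Y_2=y_2-t/\sqrt{M'}$. Consider the disjoint boxes

$$0\le t\le t_0,\qquad|MY_1-6j|\le1,\qquad|Y_2|\le1\qquad(j\in\mathbb Z,\ |j|\le M/6).$$

On each of them, for large $M$ and up to an affine function,

$$v+w_1=\tfrac12M'Y_1^2+\tfrac12Y_2^2+tY_2/\sqrt{M'}.$$

*The second corrugation.* Let $0\le\chi_1\le1$ be a cutoff supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. On the $j$-th box put

$$w_2=\frac{u_s(t,\lambda Y_2)}{\lambda\sqrt{M'}},\qquad s=\chi_1(MY_1-6j)\,\chi_1(Y_2),$$

and put $w_2=0$ elsewhere.

In the coordinates $(t,Y_2,Y_1)$, multiply the Hessian of $v+w_1+w_2$ on both sides by $\operatorname{diag}(\lambda^{1/2},\lambda^{-1/2},1)$. Up to an error that tends to zero uniformly as $\lambda\to\infty$, the result is block diagonal. Its blocks are $(ty+u_s)''/\sqrt{M'}$ and $M'$. So the determinant is $\det(ty+u_s)''+o(1)$, which is negative.

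The set where $s=1$ has area at least a fixed $c>0$ in the $(Y_1,Y_2)$-plane. By (7.1), the integral is at least $cG/2$ for large $\lambda$. Finally,
$$\limsup_{\lambda\to\infty}\|w_2\|_{C^1}\le C\sup|\partial_yu_s|\big/\sqrt{M'}.$$
We choose first the family $u_s$, then $M$ so that this is less than $1$, and then $\lambda$. $\square$

*Proof of Theorem 2.4.* Take the triple of Theorem 5.1 and put $y_0=\frac32+\Lambda/h$, so that $y=(n+\Lambda)/h$. By (5.1), the hypothesis of Proposition 6.1 holds with $\eta=C(h+\Lambda^{-3})$. Fix $\Lambda$, depending only on $d$, so large that for small $h$ the proposition can be applied $d-3$ times in succession.

Apply it once. We get a rotation invariant weight in four variables with $D>0$. By (6.1) and Stirling's expansion, up to a constant factor this weight satisfies Hypothesis 4.1 near $(t,\theta,\theta')=(0,\frac3{10},1)$, with the function

$$\tilde v+O(h^2),\qquad \tilde v=v(t,\theta)+\Phi(1+\Lambda t,\theta').$$

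The Hessian of the last term has rank one, and its $\theta'\theta'$ entry is positive. So the Schur complement of this entry in $\tilde v''$ is $v''$. By Theorem 5.1(c), there is a compact neighborhood $\mathcal U$ of the point on which $\tilde v''$ has signature $(+,+,-)$ and $\tilde v_\theta\le-2\eta_1$, for some $\eta_1>0$.

Given $G$, take $w$ from Lemma 7.1, supported in the relative interior of $\mathcal U$, with $\|w\|_{C^1}\le\eta_1$. Multiply the weight by $e^{nw/h}$. Only now do we take $h$ small.

The edge weights of the new tuple are bounded independently of $G$. By Appendix A the same is true of the $\|T_i\|$, and the tuple is regular. Outside $\mathcal U$, the numbers $D$ and $D^+$ are unchanged.

On $\mathcal U$ we have $ABE\,(A-B)\le-c_1<0$, with $c_1$ independent of $G$, and $\det(\tilde v+w)''<0$. Proposition 4.2 therefore gives

$$(2r+1)D\ge c_1\,h^3n^{-5}\,|\det(\tilde v+w)''|>0,\qquad |D^+|\le C_w\,h^2(n/h)^3D.\tag{7.2}$$

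So $D>0$ everywhere. The space $V_\alpha$ has dimension $2r+1$. A lattice cell has volume $2h^3$ in $(n,x,\xi)$, and $dn\,dx\,d\xi=n^4\,dt\,d\theta\,d\theta'$. Riemann sums over compact parts of $\mathcal U\cap\{t>0\}$ now show that

$$\liminf_{h\to0}\operatorname{Tr}D\ \ge\ \frac{c_1}2\int_{\mathcal U}t\,|\det(\tilde v+w)''|\ \ge\ \frac{c_1G}2 .$$

This proves the theorem for $d=4$.

By the second inequality in (7.2), for small $h$ the modified tuple still obeys the bound on $|D^+|/D$ that Proposition 6.1 gave before the modification. So we may suspend it $d-4$ more times. This preserves regularity, positivity and the bound on the norms, and it lowers the trace by at most a factor depending on $d$. $\square$

**Remark (7.2).** The tuples of Theorem 2.4 are cyclic and satisfy (i)–(iii). The second generator in Theorem 2.2 serves only to make the spectrum a known polynomially convex set. So even for cyclic tuples satisfying (i)–(iii), no multiple of the volume of the polynomial hull of the spectrum bounds the trace.

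## Appendix A

This appendix verifies the boundedness and regularity of the rotation invariant tuples in Sections 5 and 7. Here $h$ is fixed.

Identify each $V_\alpha$ unitarily with $\mathcal Y_r\subset L^2(S^2)$. Write $\zeta_j=\zeta_j^++\zeta_j^-$, where $\zeta_j^\pm$ changes $r$ by $\pm1$. For $j\le3$, $T_j$ acts on $V_\alpha$ as $\sqrt a\,\zeta_j^++\sqrt b\,\zeta_j^-$. Hence every $\|T_j\|^2$ is at most four times the supremum of the edge weights.

A commutator moves $\alpha$ by a bounded amount, so it suffices to estimate it on each $V_\alpha$. Where the weight is locally spherical, or locally the suspension of a regular tuple, Example 2.5 and Proposition 6.1 apply. In the remaining regions Hypothesis 4.1 holds, and either $v$ is even or $\theta$ is bounded away from zero.

Let $\mathcal L$ be the positive Laplacian of $S^2$. The operator $Q_j=\frac12([\mathcal L,\zeta_j]-\zeta_j)$ is a first order differential operator, and it acts on $\mathcal Y_r$ as $(r+\frac12)(\zeta_j^+-\zeta_j^-)$. So $T_j$ acts on $V_\alpha$ as

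$$f\zeta_j+gQ_j,\qquad f=\frac{\sqrt a+\sqrt b}2,\qquad g=\frac{\sqrt a-\sqrt b}{2r+1}.$$

We have $f=O(1)$ and $g=O(N^{-1})$. In one lattice step they change by $O(N^{-1})$ and $O(N^{-2})$ respectively. Near $r=0$ this uses that $\sqrt a-\sqrt b$ is odd in $x$. The coefficient of $T_4$ behaves like $f$.

We may therefore freeze all coefficients at $\alpha$, with an error $O(1/N)$. Then $T_4$ and $T_4^*$ commute with everything. For the other operators, on $\mathcal Y_r$ the commutators $[\zeta_i,Q_j]$ and $[Q_i^*,\zeta_j]$ are $O(1)$, and $[Q_i^*,Q_j]$ is $O(r+1)$. Hence

$$[f\zeta_i+gQ_i^*,\;f\zeta_j+gQ_j]=O\big(|g|+g^2(r+1)\big)=O(1/N).\qquad\square$$

## References

1. W. Arveson, "The Dirac operator of a commuting $d$-tuple", J. Funct. Anal. **189**, 53–79, (2002).
2. A. Athavale, "On joint hyponormality of operators", Proc. Amer. Math. Soc. **103**, 417–423, (1988).
3. C. A. Berger and B. I. Shaw, "Selfcommutators of multicyclic hyponormal operators are always trace class", Bull. Amer. Math. Soc. **79**, 1193–1199, (1973).
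4. S. Chavan, S. Jain and P. Pramanick, "Operator theory on generalized Hartogs triangles", arXiv:2210.05971.
5. J.-P. Demailly, "Champs magnétiques et inégalités de Morse pour la $d''$-cohomologie", Ann. Inst. Fourier **35**, 189–229, (1985).
6. R. G. Douglas and K. Yan, "A multi-variable Berger–Shaw theorem", J. Operator Theory **27**, 205–217, (1992).
7. E. Getzler, "Pseudodifferential operators on supermanifolds and the Atiyah–Singer index theorem", Comm. Math. Phys. **92**, 163–178, (1983).
8. S. Ghara, S. Kumar and P. Pramanick, "$\mathbb K$-homogeneous tuple of operators on bounded symmetric domains", Israel J. Math. **247**, 331–360, (2022).
9. M. Gromov, *Partial Differential Relations*, Springer, (1986).
10. J. W. Helton and R. E. Howe, "Traces of commutators of integral operators", Acta Math. **135**, 271–305, (1975).
11. M. Lewicka and M. R. Pakzad, "Convex integration for the Monge–Ampère equation in two dimensions", Anal. PDE **10**, 695–727, (2017).
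12. G. Misra, P. Pramanick and K. B. Sinha, "A trace inequality for commuting tuple of operators", arXiv:2012.11115; Integral Equations Operator Theory **94**, (2022).
13. X. Tang, Y. Wang and D. Zheng, "Helton–Howe trace, Connes–Chern character and quantization", arXiv:2204.04337.
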